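\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Foliations of low degree on generalized Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A codimension one foliation on a Fano manifold of Picard number one has \emph{degree} $d$ if its normal bundle is $\OO(d+2)$. Foliations of degree zero are known to be pencils of hyperplane sections on cominuscule Grassmannians \cite{BKM} and on adjoint varieties of Picard number one \cite{Ku}. We prove this, as an isomorphism of schemes, for every rational homogeneous variety $G/P$ of Picard number one and for a large class of Fano manifolds. We also classify the foliations of degree one on all these $G/P$ except the adjoint variety of $G_2$. For every such $G/P$, we read off from the Dynkin diagram whether all foliations of degree one extend to the ambient projective space.
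\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The codimension one foliations of low degree on a projective space have a simple description. In degree zero they are pencils of hyperplanes, and in degree one they form the two families found by Jouanolou \cite{J}. These foliations can be restricted to any subvariety. It is then natural to ask whether a given subvariety, such as a Grassmannian, has any others. This question was raised for homogeneous varieties in \cite{BFM}.

We answer it in degrees zero and one for all \emph{generalized Grassmannians}, that is, for the varieties $G/P_\alpha$ with $G$ a simple complex group and $P_\alpha$ the maximal parabolic subgroup of a simple root $\alpha$.

\subsection{Foliations of degree zero}
Throughout, $X$ is a complex Fano manifold of dimension $n\geq2$ whose Picard group is generated by a very ample line bundle $\OO(1)$. Set $R_m:=H^0(X,\OO(m))$ and $V:=R_1$, and embed $X$ by $V$. A \emph{foliation of degree $d$} is given by a form $\omega\in H^0(X,\Omega_X^1(d+2))$ without divisorial zeros such that $\omega\wedge d\omega=0$. These conditions define a locally closed subscheme $\Fol(X,d)$ of the projective space of such forms. A pencil $\langle l_0,l_1\rangle\subset V$ gives the foliation $l_0dl_1-l_1dl_0$ of degree zero.

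\begin{Prob}\label{prob0}
Is the resulting morphism $G(2,V)\to\Fol(X,0)$ an isomorphism?
\end{Prob}

\begin{Def}
We say that $X$ satisfies (L) if the variety of lines of $X$ through a general point is non-empty and irreducible.
\end{Def}

\begin{Thm}\label{thm0}
If $X$ satisfies \textup{(L)}, then $G(2,V)\to\Fol(X,0)$ is an isomorphism of schemes.
\end{Thm}

All generalized Grassmannians satisfy (L), so Problem \ref{prob0} has a positive answer in every Lie type:

\begin{Cor}\label{cor0}
For every generalized Grassmannian $X$ of dimension at least two, $\Fol(X,0)\cong G(2,V)$.
\end{Cor}

\subsection{Foliations of degree one}
There are three basic constructions in degree one.

\begin{Def}\label{types}
A foliation of degree one, given by $\omega$, is
\begin{itemize}
\item of \emph{type I} if $\omega=l\,dq-2q\,dl$ with $l\in V$ and $q\in R_2$;
\item of \emph{type II} if $\omega$ is the pull-back of a section of $\Omega^1_{\PP^2}(3)$ under a linear projection $X\dashrightarrow\PP^2$;
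\item of \emph{type III} if $\omega$ is the pull-back of the form $\omega_\A$ of Example \ref{exA} under a linear projection $X\dashrightarrow Q^3\subset\PP^4$ to the smooth quadric threefold.
\end{itemize}
\end{Def}

Jouanolou's theorem says that only types I and II occur on a projective space.

\begin{Prob}\label{prob1}
What are the foliations of degree one on $X$? When are all of them restrictions of foliations of degree one on the ambient projective space?
\end{Prob}

Condition (L) alone gives the following alternative.

\begin{Thm}\label{thmF}
If $X$ satisfies \textup{(L)}, then a foliation of degree one on $X$ is of type I, is of type II, or has a rational first integral.
\end{Thm}

In the homogeneous case we can identify the first integral.

\begin{Thm}\label{thm1}
Let $X$ be a generalized Grassmannian of dimension at least three, other than the adjoint variety of $G_2$. Then every foliation of degree one on $X$ is of type I, II or III.
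\end{Thm}

For the adjoint variety of $G_2$ we do not obtain a complete list. The second question of Problem \ref{prob1}, however, is answered without exception:

\begin{Cor}\label{cor1}
Let $X=G/P_\alpha$ have dimension at least three. The following are equivalent:
\begin{enumerate}
\item every foliation of degree one on $X$ is the restriction of a foliation of degree one on the ambient projective space;
\item $\Fol(X,1)$ is the union of two irreducible components, formed by types I and II;
\item $X$ lies on no quadric of rank five;
\item $\alpha$ is not the long end of a multiple edge of the Dynkin diagram.
\end{enumerate}
The conditions fail exactly for $LG(r,2r)$ and $OG(r-1,2r+1)$ with $r\geq2$, for $F_4/P_2$, and for the adjoint variety of $G_2$. On each of these, type III occurs.
\end{Cor}

\subsection{Applications to complete intersections}
Theorems \ref{thm0} and \ref{thmF} need no group action. For instance:

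\begin{Cor}\label{corci}
Let $X$ be a smooth complete intersection of dimension at least three in a generalized Grassmannian. If $X$ is Fano of index at least three, then $\Fol(X,0)\cong G(2,V)$, and the conclusion of Theorem \ref{thmF} holds.
\end{Cor}

The statement on $\Fol(X,0)$ fails in index two, by Example \ref{exV5}.

\medskip
Foliations of degree zero on quadrics, on $G(2,5)$ and on complete intersections in projective space were studied by Araujo, Corr\^ea and Massarenti \cite{ACM}. Benedetti, Faenzi and Muniz \cite{BFM} treated Problem \ref{prob0} by representation theory for Grassmannians of lines and several further cominuscule varieties. They expected the spaces of foliations of small degree on $X$ and on its ambient space to agree for all cominuscule Grassmannians. Kuster \cite{Ku} showed that foliations of degree zero on adjoint varieties of Picard number one are pencils.

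The closest work is that of Benedetti, Kuster and Muniz \cite{BKM}. They proved Corollary \ref{cor0} set-theoretically for cominuscule Grassmannians. In degree one, they showed that a foliation on a cominuscule Grassmannian other than $LG(r,2r)$ is of type I or is pulled back from some surface. They also found type III on $LG(r,2r)$. The case of $Q^3$ is due to Loray, Pereira and Touzet \cite{LPT1}, and we use their result.

The idea of pulling a foliation back to a family of rational curves, where it becomes a Riccati foliation if there are no tangencies, comes from Loray, Pereira and Touzet \cite{LPT2}. The normal form in \S\ref{abel} is an instance of the calculus of finite Godbillon--Vey sequences of \cite{CLLPT}, and the invariant attached to it is the classical invariant of an Abel equation. Our proofs descend these structures to $X$ by means of (L). We then show that the invariant is detected on a single plane or quadric threefold in $X$.

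\subsection*{Organization of the paper}
Section \ref{prelim} collects facts on lines and proves a gluing lemma. Section \ref{deg0} proves Theorem \ref{thm0}. Section \ref{deg1} introduces the invariant of a foliation of degree one, proves Theorem \ref{thmF}, and gives a criterion for type III. Section \ref{appl} applies these results to generalized Grassmannians and their complete intersections.

\section{Preliminaries}\label{prelim}

This section fixes notation. The facts on free rational curves that we recall can be found in \cite[II.3]{Ko}.

\subsection{Fano manifolds of Picard number one}
The manifold $X$ is simply connected, and $H^0(X,\Omega^1_X)=H^1(X,\OO_X)=0$. Since $\OO(1)$ generates the Picard group, homogeneous elements of $\bigoplus R_m$ factor uniquely into primes, and non-zero elements of $V$ are prime.

\begin{Lem}[\cite{BFM}]\label{rank4}
$X$ lies on no quadric of rank at most four.
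\end{Lem}
\begin{proof}
Such a quadric has the form $l_1l_2-l_3l_4$. If it vanishes in $R_2$, then it vanishes in $\operatorname{Sym}^2V$ by unique factorization.
\end{proof}

\subsection{Lines}\label{lines}
Assume (L). Let $M$ be the smooth variety of parametrized free lines $c:\PP^1\to X$. The evaluation map
$$\ev:M\times\PP^1\to X$$
is smooth, and every line through a general point is free. By (L), the general fiber of $\ev$ is irreducible, and so is $M$. For $c\in M$ we have $T_cM=H^0(c^*T_X)$ and
$$c^*T_X\cong\OO(2)\oplus\OO(1)^{p}\oplus\OO^{n-1-p},\qquad p=\deg c^*T_X-2 .$$
We write $T_c^+$ for the subbundle $\OO(2)\oplus\OO(1)^p$. The quotient is trivial, so a section of $c^*T_X$ that lies in $T_c^+$ at one point lies in $T_c^+$ everywhere. The variety of lines through a general point has dimension $p$.

Every divisor meets every line. A general line avoids a given closed subset of codimension at least two and is transverse to a given reduced divisor. Hence the divisor of a non-zero rational section $t$ of $\OO(m)$ can be read on a general line: a component in $|\OO(e)|$ with multiplicity $\mu$ gives $e$ points with multiplicity $\mu$ in the divisor of $c^*t$, and all these points are distinct. In particular, a rational function that is constant on general lines is constant.

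\begin{Lem}\label{transverse}
Assume \textup{(L)} and let $\omega$ define a foliation of degree $d\in\mathbb Z$. Then $c^*\omega\neq0$ for general $c\in M$, and $d\geq0$. In particular, a non-zero integrable section of $\Omega^1_X(2)$ has no divisorial zeros.
\end{Lem}
\begin{proof}
A general line avoids the zeros of $\omega$. If $c^*\omega=0$, the line lies in a leaf. The differentials of local submersive first integrals trivialize the conormal bundle, with transition functions locally constant along leaves. Thus $c^*\OO(d+2)$ has degree zero, and $\omega\in H^0(X,\Omega^1_X)=0$. This is absurd. So $c^*\omega$ is a non-zero section of $\Omega^1_{\PP^1}(d+2)=\OO_{\PP^1}(d)$.
\end{proof}

\subsection{Gluing first integrals}
Let $\Lambda$ be $\C$ or $\C[\epsilon]/(\epsilon^2)$. The complex Lie group $\PGL_2(\Lambda)$ acts on the complex manifold $\PP^1(\Lambda)$. By \emph{reduction} we mean reduction modulo the maximal ideal.

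\begin{Lem}\label{glue}
Let $M'\subset M$ be a smooth subvariety such that $\ev:M'\times\PP^1\to X$ is smooth with irreducible general fiber, and let $X^\circ$ be its image. Suppose that $M'$ is covered by connected analytic open sets $U$ with holomorphic maps $\varphi_U:U\times\PP^1\to\PP^1(\Lambda)$ such that
\begin{enumerate}
\item $\varphi_U$ is locally constant on the fibers of $\ev$ and has non-constant reduction;
\item locally on $U\cap U'$, the maps $\varphi_U$ and $\varphi_{U'}$ differ by a constant element of $\PGL_2(\Lambda)$.
\end{enumerate}
Then $X\setminus X^\circ$ has codimension at least two, and there is a holomorphic map $f:X^\circ\to\PP^1(\Lambda)$ with $f\circ\ev=\gamma_U\circ\varphi_U$ for some $\gamma_U\in\PGL_2(\Lambda)$. The reduction of $f$ is a rational function on $X$.
\end{Lem}
\begin{proof}
The open set $X^\circ$ contains a line, so it meets every divisor. Its complement therefore has codimension at least two, and $X^\circ$ is simply connected.

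Call two germs of maps to $\PP^1(\Lambda)$ equivalent if they differ by an element of $\PGL_2(\Lambda)$. For germs with non-constant reduction this element is unique, since it is determined by its values at three points with distinct reductions.

By (1), near a point $(c,z)$ the map $\varphi_U$ is the pull-back of a germ at $x=c(z)$. By (2), the class of this germ does not depend on $U$. The class is locally constant along $\ev^{-1}(x)$, so for general $x$ it depends only on $x$.

Now let $x\in X^\circ$ be arbitrary. Let $f_1,f_2$ be the maps obtained from two points of $\ev^{-1}(x)$, defined on a small connected neighborhood of $x$. Their germs at a general point of this neighborhood are equivalent. By the identity theorem, so are their germs at $x$.

The germs in these classes thus form a covering space of $X^\circ$. It has a section, which is the required map $f$. The reduction of $f$ extends to a meromorphic function on $X$ by Levi's theorem.
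\end{proof}

\section{The classification problem in degree zero}\label{deg0}

We begin with an example showing that (L) cannot be dropped.

\begin{Ex}\label{exV5}
Let $X\subset\PP(\operatorname{Sym}^6\C^2)$ be the quintic del Pezzo threefold. It is a linear section of $G(2,5)$ of index two, with three lines through a general point. By \cite{LPT1}, the orbits of a Borel subgroup of $SL_2$ define a foliation with trivial canonical bundle, hence of degree zero. It is not a pencil, because only one hyperplane is stable under the Borel subgroup.
\end{Ex}

\begin{Prop}\label{points}
Assume \textup{(L)}. Let $\omega\in H^0(X,\Omega^1_X(2))\otimes\Lambda$ be integrable with non-zero reduction. Then $\omega=l_0dl_1-l_1dl_0$ for some $l_0,l_1\in V\otimes\Lambda$ with independent reductions, and the submodule $\langle l_0,l_1\rangle$ is unique.
\end{Prop}
\begin{proof}
Let $M'\subset M$ be the open set on which the reduction of $c^*\omega$ is non-zero. It is non-empty by Lemma \ref{transverse}. Since $\Omega^1_{\PP^1}(2)$ is trivial, this reduction vanishes nowhere on $\PP^1$. Let $z$ be the affine coordinate on $\PP^1$. Over a ball $U\subset M'$, the form $\ev^*\omega$ is a unit multiple of
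$$\Omega=dz+\omega_0+z\omega_1+z^2\omega_2,$$
where the $\omega_i$ are holomorphic $1$-forms on $U$ with values in $\Lambda$. Integrability gives
$$d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=2\omega_0\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2 .$$
These are the Maurer--Cartan equations of $\PGL_2(\Lambda)$. Hence there is a holomorphic map $\gamma:U\to\PGL_2(\Lambda)$, unique up to left multiplication by a constant, such that $\varphi_U(c,z):=\gamma(c)\cdot z$ satisfies
$$d\varphi_U=(\partial_z\varphi_U)\,\Omega .$$
The maps $\varphi_U$ satisfy the hypotheses of Lemma \ref{glue}. We obtain $f:X^\circ\to\PP^1(\Lambda)$, that is, an invertible $\OO_{X^\circ}\otimes\Lambda$-module $\mathcal L$ with two generating sections.

The reduction of $f$ has degree one on a general line, so the reduction of $\mathcal L$ is $\OO(1)$. The maps
$$df:T_{X^\circ}\otimes\Lambda\to\mathcal L^{2},\qquad \omega:T_{X^\circ}\otimes\Lambda\to\OO(2)\otimes\Lambda$$
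are surjective and have the same kernel, as one checks after pulling back by $\ev$. Thus $\mathcal L^2\cong\OO(2)\otimes\Lambda$. First order deformations of a line bundle form the vector space $H^1(X^\circ,\OO)$, on which squaring acts as multiplication by $2$. Therefore $\mathcal L\cong\OO(1)\otimes\Lambda$.

By Hartogs' theorem the two generating sections are elements $l_0,l_1\in V\otimes\Lambda$. The forms $\omega$ and $l_0dl_1-l_1dl_0$ differ by an invertible function on $X^\circ$. This function is constant, and we absorb it in $l_0$.

For uniqueness, suppose that also $\omega=l_0'dl_1'-l_1'dl_0'$. Then $(l_1'/l_0')\circ\ev$ has the form $\gamma'(c)\cdot z$ and satisfies the same equation as $\varphi_U$. After a change of basis in $\langle l_0',l_1'\rangle$ we get $l_0l_1'=l_1l_0'$. Unique factorization, applied to the reduction and then to the coefficient of $\epsilon$, shows that $(l_0',l_1')$ is a multiple of $(l_0,l_1)$.
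\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
The morphism is well defined by Lemma \ref{transverse}. By Proposition \ref{points}, it is bijective on points and on tangent spaces. Its source is projective, so it is a surjective closed immersion. Since $G(2,V)$ is smooth, each tangent space of $\Fol(X,0)$ has dimension $\dim\Fol(X,0)$. So $\Fol(X,0)$ is smooth and the morphism is an isomorphism.
\end{proof}

\section{The classification problem in degree one}\label{deg1}

In this section $X$ satisfies (L), and $\F$ is a foliation of degree one given by $\omega$. We first describe the model for type III.

\begin{Ex}\label{exA}
Let $Q^3\subset\PP^4$ be the quadric $a_0a_4-4a_1a_3+3a_2^2=0$, which is the $SL_2$-invariant quadric in the space of binary quartics. Put
$$a=a_0a_2-a_1^2,\qquad b=a_0^2a_3-3a_0a_1a_2+2a_1^3 .$$
We have the polynomial identity
\begin{equation}\label{syz}
4a^3+b^2=a_0^3\,(a_0a_3^2-6a_1a_2a_3+4a_2^3)+a_0^2a_1^2\,(4a_1a_3-3a_2^2).
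\end{equation}
So $a_0^3$ divides $4a^3+b^2$ on $Q^3$, and
$$\omega_\A:=(3b\,da-2a\,db)/a_0^2$$
is a section of $\Omega^1_{Q^3}(3)$. It defines the foliation $\A$ of degree one by the orbits of a Borel subgroup of $SL_2$, considered in \cite{LPT1}. A first integral is $f_\A=4a^3/b^2$.

On a general line, $f_\A$ restricts to a map with the following property:
\begin{equation}\label{ram}
\text{it has degree $6$, with fibers of types $(3,3)$, $(2,2,2)$, $(3,1,1,1)$ over $0$, $\infty$, $-1$.}
\end{equation}
It suffices to check this on one line. On the line $(1:t:1:2:8t-3)$ we have
$$a=1-t^2,\qquad b=2t^3-3t+2,\qquad 4a^3+b^2=8t^3-3t^2-12t+8,$$
and the eight roots of these polynomials are distinct.
\end{Ex}

\subsection{The Abel equation of a foliation}\label{abel}
Let $M^\circ\subset M$ be the dense open set of lines that avoid the zeros of $\omega$ and satisfy $c^*\omega\neq0$. For such a line, $c^*\omega$ has exactly one zero. This defines a $\PGL_2$-equivariant map $M^\circ\to\PP^1$. Let $M_1=M_1(X)$ be its fiber over $\infty$. The map
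$$\PGL_2\times M_1\times\PP^1\to M^\circ\times\PP^1,\qquad(\gamma,c,z)\mapsto(c\circ\gamma^{-1},\gamma z)$$
is a smooth surjection with connected fibers, and it commutes with evaluation. So $M_1$ is smooth and irreducible, and $\ev:M_1\times\PP^1\to X$ is smooth with irreducible general fiber. In particular, a rational function on $M_1\times\PP^1$ whose differential vanishes along the fibers of $\ev$ descends to $X$.

On $M_1\times\PP^1$, dividing $\ev^*\omega$ by the coefficient of $dz$ gives
$$\Omega=dz+\omega_0+z\omega_1+z^2\omega_2+z^3\omega_3,$$
where the $\omega_i$ are regular $1$-forms on $M_1$. Put $\theta:=\omega_3$. Up to a non-zero factor,
\begin{equation}\label{theta}
\theta(v)=\omega(v(\infty))\qquad\text{for } v\in T_cM_1\subset H^0(c^*T_X).
\end{equation}
At $(c,\infty)$ the form $\ev^*\omega$ is non-zero, while its component along $\PP^1$ vanishes. Hence $\theta$ vanishes nowhere.

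\begin{Lem}\label{normal}
There are unique regular functions $g,h,k$ and a unique regular $1$-form $\eta$ on $M_1$ such that, with $y=z+g$,
$$\Omega=dy+y\eta+(y^3+h)\theta,\qquad dh+3h\eta=3k\theta .$$
Moreover $d\eta=0$ and $d\theta=2\eta\wedge\theta$.
\end{Lem}
\begin{proof}
Write $\Omega=dz+\beta(z)$ and let $d'$ be the differential along $M_1$. Integrability gives $d'\beta=\beta\wedge\partial_z\beta$, that is,
\begin{gather*}
d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=2\omega_0\wedge\omega_2,\qquad d\omega_2=3\omega_0\wedge\omega_3+\omega_1\wedge\omega_2,\\
d\omega_3=2\omega_1\wedge\omega_3,\qquad \omega_2\wedge\omega_3=0 .
\end{gather*}
The last equation gives $\omega_2=3g\theta$. In the coordinate $y=z+g$ the same equations hold, now with $\omega_2=0$. Let $\eta$ be the new $\omega_1$. The second and fourth equations give $d\eta=0$ and $d\theta=2\eta\wedge\theta$. The third gives $\omega_0=h\theta$, and the first becomes $(dh+3h\eta)\wedge\theta=0$.
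\end{proof}

\begin{Def}
If $h\not\equiv0$, the \emph{invariant} of $\F$ is the rational function $I:=k^3/h^5$ on $M_1$. We say that $\F$ has \emph{variable invariant} if $h\not\equiv0$ and $I$ is not constant.
\end{Def}

\begin{Rem}\label{funct}
The construction of $g,h,k$ from $\Omega$ commutes with any pull-back under which $\theta$ remains non-zero.
\end{Rem}

Suppose $h\not\equiv0$. Choose a cube root $r$ of $h$, and put $w=y/r$, $J=k/r^5$ and $\theta_0=r^2\theta$. Then $J^3=I$ and $dr/r+\eta=J\theta_0$. Lemma \ref{normal} gives
\begin{equation}\label{canon}
\Omega/r=dw+(w^3+Jw+1)\theta_0,\qquad d\theta_0=0,\qquad dJ\wedge\theta_0=0 .
\end{equation}
In particular, $dI$ is a multiple of $\theta$.

\subsection{Foliations of types I and II}

\begin{Prop}\label{const}
The following are equivalent:
\begin{enumerate}
\item $\F$ is of type I or II;
\item $\omega/s$ is closed for some non-zero $s\in R_3$;
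\item $\F$ does not have variable invariant.
\end{enumerate}
\end{Prop}
\begin{proof}
(1)$\Rightarrow$(2). In type I, take $s=lq$. In type II, the projection is dominant: a general line maps onto a line, and the image spans $\PP^2$. So we may assume $X=\PP^2$. Then $\omega$ is the contraction of the volume form of $\C^3$ with the Euler field and a linear vector field $x\mapsto Bx$. As $\omega$ has no divisorial zeros, the eigenspaces of $B$ are lines, so $s=\det(x,Bx,B^2x)$ is non-zero. The vector fields $x$, $Bx$, $B^2x$ commute, so their dual coframe is closed. Up to sign, $\omega/s$ belongs to this coframe.

(2)$\Rightarrow$(1). Write $s=\prod s_i^{m_i}$ with distinct primes $s_i$, and let $\lambda_i$ be the residue of $\omega/s$ along $s_i=0$. The residue theorem on a general line gives $\sum\lambda_i\deg s_i=0$. Since $X$ is simply connected, the first homology of $\{s\neq0\}$ is generated by small loops around these divisors. Therefore
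$$\frac{\omega}{s}=\sum\lambda_i\frac{ds_i}{s_i}+d\left(\frac{u}{\prod s_i^{m_i-1}}\right)$$
for a section $u$ of the same degree as the denominator. If $s$ were prime, this would force $\omega=0$. If $s=lq$ with $q$ prime of degree two, or if $s=l^3$, we get type I. If $s=l_0l_1l_2$ or $s=l_0^2l_1$, the formula involves only three linear forms, and we get type II.

(2)$\Rightarrow$(3). Assume $h\not\equiv0$ and work locally on $M_1$. We have $\ev^*(\omega/s)=(\Omega/r)/P$, where $P=p_0+p_1w+p_2w^2+p_3w^3$ is non-zero. Put $N=w^3+Jw+1$. By \eqref{canon}, closedness implies
$$d'P=(N\,\partial_wP-P\,\partial_wN)\,\theta_0 .$$
The coefficient of $w^4$ gives $p_2=0$. The equation then reads
$$dp_0+w\,dp_1+w^3dp_3=\bigl((p_1-Jp_0)+3(p_3-p_0)w^2+2(Jp_3-p_1)w^3\bigr)\theta_0 .$$
Thus $p_3=p_0$ and $dp_1=0$. Comparing the coefficients of $1$ and $w^3$ gives $p_1=Jp_0$ and $dp_0=0$. As $P\neq0$, we have $p_0\neq0$, so $J$ is constant.

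(3)$\Rightarrow$(1). First assume $h\equiv0$. On a ball $U\subset M_1$, Lemma \ref{normal} allows us to solve
$$d\lambda=-2\lambda\eta,\qquad d\mu=-2\lambda\theta$$
with $\lambda$ nowhere zero. The map $\varphi_U=\lambda y^{-2}+\mu$ satisfies $d\varphi_U=-2\lambda y^{-3}\Omega$, and it is unique up to a constant affine transformation. Lemma \ref{glue} gives a rational first integral $f$ of $\F$, and we may assume $f\circ\ev=\varphi_U$ for one $U$. On a general line, $f$ has a single pole, of order two. By \S\ref{lines}, $f=q/l^2$ with $l\in V$ and $q\in R_2$. The forms $\omega$ and $l\,dq-2q\,dl$ have the same twist and define the same foliation, so they differ by a constant.

Now assume that $h\not\equiv0$ and $I$ is constant. By \eqref{canon}, the form
$$\zeta=\frac{dw}{w^3+Jw+1}+\theta_0=\frac{r^2\,\Omega}{P_0},\qquad P_0:=y^3+\frac khy+h,$$
is closed. Fix a non-zero $s_0\in R_3$ and write $\ev^*(\omega/s_0)=\Omega/S_0$. Then $\zeta=H\cdot\ev^*(\omega/s_0)$ with $H=r^2S_0/P_0$. Contracting $d\zeta=0$ with a vector tangent to a fiber of $\ev$ shows that $dH$ vanishes on that vector. So the rational function $H^3=h^2S_0^3/P_0^3$ descends to some $\rho\in\C(X)$.

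On a general line, the rational section $s_0^3/\rho$ of $\OO(9)$ restricts to a constant multiple of $P_0^3$. By \S\ref{lines}, $s_0^3/\rho=s^3$ for some $s\in R_3$. Then $\ev^*(\omega/s)$ is a constant multiple of $\zeta$. This proves (2), and hence (1).
\end{proof}

\begin{Lem}\label{closed}
The foliations of type I and those of type II form irreducible closed subsets of $\Fol(X,1)$. If $n\geq3$, neither subset contains the other.
\end{Lem}
\begin{proof}
Up to scalars, the non-zero forms $l\,dq-2q\,dl$ are the image of the projective bundle with fiber $\PP(R_2/\C l^2)$ over the space of $[l]$. The non-zero pull-backs from $\PP^2$ are the image of a projective bundle over $G(3,V)$. This proves the first statement.

Take general $l$ and $q$. In a neighborhood of $\{l=0\}$, the form $l\,dq-2q\,dl$ vanishes exactly on $Z=\{l=q=0\}$. Its other zeros avoid an ample divisor, so they are finite in number. For $n\geq3$, the variety $Z$ is irreducible of degree $2\deg X$. On the other hand, every section of $\Omega^1_{\PP^2}(3)$ has a zero, so a form of type II vanishes on a linear section of codimension two. For reasons of degree this section cannot be $Z$. Hence a general form of type I is not of type II.

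Now take general $l_0,l_1,l_2$ and general $\lambda_i$ with sum zero. The form $l_0l_1l_2\sum\lambda_i\,dl_i/l_i$ vanishes nowhere on a general line in $\{l_0=0\}$ outside $\{l_1l_2=0\}$; more precisely, near the normal crossing divisor $\{l_0l_1l_2=0\}$ its zeros are the pairwise intersections of the components. So it has no divisorial zeros and defines a foliation of type II. Near a general point of $\{l_0=l_1=0\}$ its leaves are given by $x_0^{\lambda_0}x_1^{\lambda_1}=\text{constant}$. If $\lambda_0/\lambda_1\notin\mathbb Q$, it has no rational first integral and so is not of type I.
\end{proof}

\subsection{Foliations with variable invariant}
Assume that $\F$ has variable invariant. Put $K=\C(M_1)$. Let $\widetilde M$ be an irreducible component of the \'etale cover $r^3=h$ of $\{h\neq0\}$, so that $\C(\widetilde M)=K(r)$. Let $T$ be the curve whose function field is the algebraic closure of $\C(J)$ in $K(r)$.

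By \eqref{canon}, $\theta_0=\lambda\,dJ$ with $d\lambda\wedge dJ=0$, so $\lambda\in\C(T)$. Hence $\Omega/r$ is the pull-back, under $\widetilde M\times\PP^1\dashrightarrow T\times\PP^1_w$, of the form
$$dw+(w^3+Jw+1)\lambda\,dJ .$$
Let $\mathcal G$ be the foliation that this form defines on the surface $T\times\PP^1$.

\begin{Prop}\label{variable}
If $\F$ has variable invariant, then
\begin{enumerate}
\item for general $c\in M_1$, the form $\omega$ does not vanish on the fiber of $T_c^+$ at $\infty$;
\item $\F$ has a rational first integral.
\end{enumerate}
\end{Prop}
\begin{proof}
The function $I$ is not constant on the general fiber of $\ev$. Otherwise it would descend to a non-constant rational function on $X$ that is constant on general lines.

So at a general point $(c,z)$ there is a vector $(v,\xi)$, tangent to the fiber of $\ev$, with $dI(v)\neq0$. Then $\theta(v)\neq0$, so $\omega(v(\infty))\neq0$ by \eqref{theta}. Since $v(z)=-dc(\xi)$ lies in $T_c^+$, so does $v(\infty)$. This proves (1).

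The components of the general fibers of $\widetilde M\times\PP^1\to X$ are tangent to the pull-back of $\mathcal G$, and $J$ is not constant on them. Their images are therefore algebraic curves invariant under $\mathcal G$, and they cover a dense subset of $T\times\PP^1$. Thus $\mathcal G$ has a rational first integral. Its pull-back to $\widetilde M\times\PP^1$ and the conjugates of this pull-back over $K(z)$ are first integrals of $\Omega$. One of their elementary symmetric functions is non-constant, and it descends to $X$.
\end{proof}

Theorem \ref{thmF} follows from Propositions \ref{const} and \ref{variable}. To determine the first integral, we use the classification on the quadric threefold.

\begin{Thm}[{\cite[\S5]{LPT1}}]\label{LPT}
The space $\Fol(Q^3,1)$ has exactly three irreducible components. The general members of two of them are of types I and II. The third is the closure of the $\operatorname{Aut}(Q^3)$-orbit of $\A$.
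\end{Thm}

\begin{Cor}\label{Q3}
A foliation of degree one on $Q^3$ has variable invariant if and only if it is isomorphic to $\A$.
\end{Cor}
\begin{proof}
By Lemma \ref{closed}, the first two components consist exactly of the foliations of types I and II. By Proposition \ref{const}, $\A$ has variable invariant, and any $\F$ with variable invariant lies in the closure of the orbit of $\A$.

Suppose that $\F$ is not in this orbit. The stabilizer of $\A$ has dimension at least two, so the Lie algebra $\mathfrak s\subset\mathfrak{so}_5$ of the stabilizer of $\F$ has dimension at least three. If $\omega(v)\neq0$ for some $v\in\mathfrak s$, then $\omega/\omega(v)$ is closed, contrary to Proposition \ref{const}. So $\mathfrak s$ is tangent to $\F$.

The zeros of a non-zero element of $\mathfrak{so}_5$ on $Q^3$ are its isotropic eigenvectors, and they form a set of dimension at most one. Hence two linearly independent $v_1,v_2\in\mathfrak s$ are independent at a general point. The section $v_1\wedge v_2$ of $\bigwedge^2T_{Q^3}=\Omega^1_{Q^3}(3)$ is then a constant multiple of $\omega$. Thus $v_1,v_2$ is a frame of the tangent sheaf of $\F$ outside codimension two. Every element of $\mathfrak s$ has constant coefficients in this frame, so $\dim\mathfrak s=2$. This is a contradiction.
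\end{proof}

\begin{Thm}\label{criterion}
Let $X$ satisfy \textup{(L)} and the following two conditions:
\begin{enumerate}
\item every hyperplane section of $X$ is normal;
\item for a general line $c$ and every $z\in\PP^1$, the fiber of $T_c^+$ at $z$ is contained in the span of the spaces $T_{c(z)}S$, where $S\subset X$ runs over the planes and smooth quadric threefolds that contain the line.
\end{enumerate}
Then every foliation of degree one with variable invariant is of type III.
\end{Thm}
\begin{proof}
\emph{Step 1: restriction to a quadric.} Choose a general $c\in M_1$. We may assume that $h(c)\neq0$, that $dI(c)\neq0$, and that $\widetilde M\dashrightarrow T$ is regular above $c$. By Proposition \ref{variable} and (2), there is a plane or a quadric threefold $S$ containing the line such that $\omega|_S$ does not vanish at $c(\infty)$. It does not vanish at the other points of the line either, because $c^*\omega$ does not. So $\omega|_S$ has no divisorial zeros. It defines a foliation $\F|_S$ of degree one, and $c\in M_1(S)$.

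Near $c$, the form $\Omega$ of $\F|_S$ is the restriction of that of $\F$. In particular $\theta$ is non-zero on $T_cM_1(S)$. By Remark \ref{funct}, the invariant of $\F|_S$ is the restriction of $I$. It is not constant, since $dI(c)$ is a non-zero multiple of $\theta(c)$. Every foliation of degree one on a plane is of type II, so $S$ is a quadric by Proposition \ref{const}. By Corollary \ref{Q3}, we may identify $\F|_S$ with $\A$.

\emph{Step 2: a first integral over $\overline K$.} A component of the preimage of $M_1(S)$ in $\widetilde M$ dominates $T$. Choose an irreducible curve $T'$ through a general point of this component, also dominating $T$. The restriction of $f_\A\circ\ev$ to $T'\times\PP^1$ is an element $\Phi\in\C(T')(w)$. It is a first integral of the pull-back of $\mathcal G$, and as a function of $w$ it has property \eqref{ram}. Embed the finite extension $\C(T')$ of $\C(T)$ in an algebraic closure $\overline K$ of $K(r)$. We obtain
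$$\Phi\in\overline K(w)=\overline K(z)\quad\text{with}\quad d\Phi\wedge\Omega=0\quad\text{and property \eqref{ram}.}$$

\emph{Step 3: descent to $X$.} We claim that such a $\Phi$ is unique. Let $\Phi'$ be another one. Both are defined on $M'\times\PP^1$, for some variety $M'$ \'etale over $M_1$. Since $d\Phi\wedge d\Phi'=0$, the field $\C(\Phi,\Phi')$ is the function field of a curve. This curve is dominated by a general fiber $\PP^1$, so the field equals $\C(\Psi)$ for a first integral $\Psi$. Write $\Phi=\rho\circ\Psi$.

The divisor $z=\infty$ is not invariant, as $\theta\neq0$. So $\Psi$ has no pole along it. There $d\Psi$ is a regular multiple of $\ev^*\omega$, whose component along $\PP^1$ vanishes. Hence $\Psi$, as a function of $z$, is ramified at $\infty$ and has degree at least two. It follows that $\deg\rho\leq3$.

If $\deg\rho=2$, then two fibers of $\Phi$ have only even multiplicities. But by the Riemann--Hurwitz formula, $\Phi$ has just one simple ramification point outside the three fibers in \eqref{ram}, so there is only one such fiber. If $\deg\rho=3$, then $\Psi$ has degree two, and the triple point of $\Phi$ over $-1$ forces $\rho$ to be totally ramified over $-1$. All multiplicities in that fiber would then be divisible by three, which is false.

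So $\rho$ is a M\"obius transformation. The same holds for $\Phi'$. Thus $\Phi$ and $\Phi'$ differ by a M\"obius transformation. It fixes $0$, $\infty$ and $-1$, because these values are determined by the types of their fibers. This proves the claim.

By the claim, $\Phi$ is invariant under $\operatorname{Gal}(\overline K/K)$, so it lies in $K(z)$. It therefore descends to a rational first integral $f$ of $\F$ that has property \eqref{ram} on a general line. By \S\ref{lines}, there are coprime $a\in R_2$ and $b\in R_3$, and a non-zero $a_0\in V$, such that
$$f=4a^3/b^2,\qquad a_0^3\ \text{ divides }\ 4a^3+b^2 .$$

\emph{Step 4: the map to $Q^3$.} The prime $a_0$ does not divide $a$, since it would then divide $b$. On the normal variety $\{a_0=0\}$, the rational section $-b/2a$ of $\OO(1)$ has square $-a$, so it is regular. As $H^1(X,\OO_X)=0$, it lifts to some $a_1\in V$. Hence
$$a=a_0a_2-a_1^2,\qquad b=2a_1^3+a_0u$$
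with $a_2\in V$ and $u\in R_2$, and $a_0$ does not divide $a_1$. Modulo $a_0^2$ we have
$$4a^3+b^2\equiv4a_0a_1^3(u+3a_1a_2).$$
So $u=a_0a_3-3a_1a_2$ for some $a_3\in V$. Now \eqref{syz} shows that $4a_1a_3-3a_2^2=a_0a_4$ for some $a_4\in V$.

We obtain a map $\pi=(a_0:\cdots:a_4):X\dashrightarrow Q^3$ with $f=f_\A\circ\pi$. The form $\pi^*\omega_\A$ is a non-zero section of $\Omega^1_X(3)$ that defines $\F$, so it is a constant multiple of $\omega$.

It remains to see that the $a_i$ are linearly independent. Otherwise Lemma \ref{rank4} shows that $a_0a_4-4a_1a_3+3a_2^2$ vanishes in $\operatorname{Sym}^2V$. The linear span of the image of $\pi$ then lies in $Q^3$, so it is a line. In that case $\F$ is a pencil and has degree zero, which is a contradiction.
\end{proof}

Conversely, every quadric of rank five produces such a foliation.

\begin{Prop}\label{exist}
If $X$ satisfies \textup{(L)} and lies on a quadric of rank five, then it has a foliation of type III with variable invariant.
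\end{Prop}
\begin{proof}
The quadric gives a linear projection $\pi:X\dashrightarrow Q^3$ whose image spans $\PP^4$. Its base locus has codimension at least two, so a general line maps isomorphically onto a line.

The lines of $Q^3$ through a point form an irreducible curve. Let $x\in X$ be general. By (L), the images of the general lines through $x$ are either a single line or dense among the lines through $\pi(x)$. In the first case we get a rational map from $X$ to the variety of lines of $Q^3$. It is constant on general lines, hence constant, and so the image of $\pi$ is a line. This is impossible.

So the closure of the image of $\pi$ contains the cone of lines through $\pi(x)$. This cone is a surface that spans only a hyperplane. Thus $\pi$ is dominant, and so is the induced map on lines.

By $\PGL_2$-equivariance, the lines $c$ with $\pi\circ c\in M_1(Q^3)$ dominate the variety $M_1(Q^3)$ attached to $\A$. Hence $\theta$ pulls back to a non-zero form. By \eqref{theta}, $\pi^*\omega_\A$ does not vanish at $c(\infty)$ for a general such $c$, and so it vanishes nowhere on that line. Therefore $\pi^*\omega_\A$ has no divisorial zeros. By Remark \ref{funct} its invariant is the pull-back of that of $\A$, which is not constant.
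\end{proof}

\section{Applications to generalized Grassmannians and complete intersections}\label{appl}

\subsection{Generalized Grassmannians}
Let $X=G/P_\alpha$, and let $\varpi$ be the fundamental weight of $\alpha$. Then $X$ is the orbit of the highest weight line $o$ in the irreducible representation with highest weight $\varpi$. Let $B\subset P_\alpha$ be the Borel subgroup. Let $\Sigma$ be the set of roots $\gamma$ with $(\varpi,\gamma)>0$, so that $T_oX=\bigoplus_{\gamma\in\Sigma}\g_{-\gamma}$.

\begin{Lem}\label{GPL}
$X$ satisfies \textup{(L)}, and every hyperplane section of $X$ is normal.
\end{Lem}
\begin{proof}
All lines are free, so the variety of lines through $o$ is smooth and projective. Each of its connected components contains a $B$-fixed point. The only $B$-stable line is the Schubert curve, so this variety is irreducible.

Every orbit closure in the projective space of hyperplanes contains the unique closed orbit, whose points cut out Schubert divisors. These are normal \cite{RR}, and normality is an open condition in a flat projective family.
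\end{proof}

Corollary \ref{cor0} now follows from Theorem \ref{thm0}.

\begin{Lem}\label{span}
If $G$ is not of type $G_2$, then $X$ satisfies condition \textup{(2)} of Theorem \ref{criterion}.
\end{Lem}
\begin{proof}
Choose a long root $\beta$ with $\langle\varpi,\beta^\vee\rangle=1$. In simply laced types all roots count as long. For instance, if $\alpha=\alpha_1,\dots,\alpha_j$ is a shortest path in the Dynkin diagram from $\alpha$ to a long simple root, take $\beta^\vee=\alpha_1^\vee+\dots+\alpha_j^\vee$. The orbit of $o$ under the subgroup $SL_2$ of $\beta$ is a line $C$, and
$$p=-K_X\cdot C-2=\sum_{\gamma\in\Sigma\setminus\{\beta\}}\langle\gamma,\beta^\vee\rangle .$$
Each term is $0$ or $\pm1$, since $\beta$ is long. The map $\gamma\mapsto\gamma+\beta$ matches the terms equal to $-1$ with those terms $\gamma'$ equal to $1$ for which $\gamma'-\beta\in\Sigma$. Therefore $p$ is the cardinality of
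$$\Gamma:=\{\gamma\in\Sigma\mid\langle\gamma,\beta^\vee\rangle=1,\ (\varpi,\beta-\gamma)\geq0\}.$$

For $\gamma\in\Gamma$, put $\delta=\beta-\gamma$. This is a root of the same length as $\gamma$. The vector field of $\g_\delta$ vanishes at $o$, and its derivative at $o$ along $C$ spans $[\g_\delta,\g_{-\beta}]=\g_{-\gamma}$. This has two consequences.
\begin{itemize}
\item The $P_\alpha$-orbit of $C$ has dimension at least $p$. So a general line of $X$ is a translate of $C$.
\item The fiber of $T_C^+$ at $o$ contains $\g_{-\gamma}$. By dimension, it equals $\g_{-\beta}\oplus\bigoplus_{\gamma\in\Gamma}\g_{-\gamma}$.
\end{itemize}
The stabilizer of $C$ is transitive on $C$, so it suffices to check the condition at $o$.

Let $S_\gamma$ be the orbit of $o$ under the subgroup of rank two generated by the root subgroups of $\pm\beta$ and $\pm\delta$. It contains $C$, and its tangent space at $o$ contains $\g_{-\beta}$ and $\g_{-\gamma}$. Since $0<(\varpi,\gamma)\leq(\varpi,\beta)$ and $\langle\varpi,\gamma^\vee\rangle$ is an integer, there are three cases.
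\begin{itemize}
\item $\delta$ is long and $(\varpi,\delta)=0$. Then $\beta,-\delta$ is a basis of type $A_2$, and $\varpi$ takes the values $1,0$ on its coroots. So $S_\gamma$ is a plane.
\item $\delta$ is short and $(\varpi,\delta)=0$. Then $\beta,-\delta$ is a basis of type $B_2$, and $\varpi$ restricts to the fundamental weight of the long root. So $S_\gamma$ is a smooth quadric threefold.
\item $\delta$ is short and $2(\varpi,\delta)=(\varpi,\beta)$. Then $\beta-2\delta,\delta$ is a basis of type $B_2$, and $\varpi$ restricts to the fundamental weight of the short root. So $S_\gamma$ is a linear $\PP^3$, whose tangent space is spanned by those of its planes containing $C$.
\end{itemize}
Finally, $\Gamma$ is not empty, because a generalized Grassmannian of dimension at least two has index at least three. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The generalized Grassmannian of the short simple root of $G_2$ is the quadric $Q^5$, which is also homogeneous under $SO_7$. So we may assume that $G$ is not of type $G_2$. By Lemmas \ref{GPL} and \ref{span}, Theorem \ref{criterion} applies. Together with Proposition \ref{const}, it gives the result.
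\end{proof}

It remains to decide when type III occurs.

\begin{Lem}\label{rank5}
$X$ lies on a quadric of rank five if and only if $\langle\alpha,\alpha'^\vee\rangle\leq-2$ for some simple root $\alpha'$, that is, if and only if $\alpha$ is the long end of a multiple edge.
\end{Lem}
\begin{proof}
Up to a diagram automorphism, which does not affect the condition, $R_m$ is the irreducible module with highest weight $m\varpi$.

Suppose that $X$ lies on a quadric of rank five. The quadrics of rank at most five containing $X$ form a projective $G$-variety, so one of them is $B$-stable. Its rank is five by Lemma \ref{rank4}. It is thus a non-degenerate element of $\operatorname{Sym}^2W$ for a $B$-stable subspace $W\subset V$ of dimension five.

The group $B$ acts on $W$ by similitudes, so it fixes a complete flag that is stable under taking orthogonals. The weights $\mu_1,\dots,\mu_5$ on the graded pieces satisfy $\mu_2+\mu_4=2\mu_3$. We have $\mu_1=\varpi$, and each later $\mu_i$ is obtained from an earlier one by subtracting a simple root. The only weight of $V$ directly below $\varpi$ is $\varpi-\alpha$. It has multiplicity one, and $\varpi-2\alpha$ is not a weight. Hence
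$$\mu_2=\varpi-\alpha,\qquad\mu_3=\varpi-\alpha-\alpha',\qquad\mu_4=\varpi-\alpha-2\alpha'$$
for a simple root $\alpha'\neq\alpha$. The weight $\mu_2$ is at the top of its $\alpha'$-string, so $-\langle\alpha,\alpha'^\vee\rangle\geq2$.

Conversely, suppose $\langle\alpha,\alpha'^\vee\rangle=-2$. Let $L$ be the Levi subgroup of type $B_2$ with simple roots $\alpha,\alpha'$. The highest weight vector of $V$ generates the standard $L$-module $W$ of dimension five. The image of $\operatorname{Sym}^2W$ in $R_2$ lies in the sum of the weight spaces with weights in $2\varpi+\mathbb Z\alpha+\mathbb Z\alpha'$. This sum is the irreducible $L$-module with highest weight $2\varpi$, of dimension $14$. As $\dim\operatorname{Sym}^2W=15$, some quadric of rank at most five contains $X$.

If $\langle\alpha,\alpha'^\vee\rangle=-3$, then $V$ is the adjoint representation of $G_2$. Its symmetric square is the sum of $R_2$, a trivial module, and the module of dimension $27$ with highest weight $2\alpha+4\alpha'$. Exactly three monomials in weight vectors have this weight. They correspond to the pairs of roots
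$$(2\alpha+3\alpha',\ \alpha'),\qquad(\alpha+3\alpha',\ \alpha+\alpha'),\qquad(\alpha+2\alpha',\ \alpha+2\alpha').$$
So the highest weight vector of the last summand is a quadric of rank at most five containing $X$.

In both cases the rank is exactly five by Lemma \ref{rank4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Jouanolou's theorem, which is the case of Theorem \ref{thm1} and Lemma \ref{rank5} where $X$ is a projective space, a foliation of degree one on the ambient space is of type I or II. Conversely, forms of types I and II on $X$ extend, because $\operatorname{Sym}^2V\to R_2$ is surjective. With Lemma \ref{closed}, this proves that (1) and (2) are equivalent. Conditions (3) and (4) are equivalent by Lemma \ref{rank5}.

If (3) and (4) hold, then $X$ is not the adjoint variety of $G_2$ and has no foliation of type III. So (2) follows from Theorem \ref{thm1} and Lemma \ref{closed}. If they fail, Propositions \ref{exist} and \ref{const} give a foliation of type III that is of neither type I nor type II, so (2) fails.
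\end{proof}

\subsection{Complete intersections}

\begin{proof}[Proof of Corollary \ref{corci}]
Let $X$ be cut out by hypersurfaces of degrees $d_1,\dots,d_m$ in a generalized Grassmannian $Y$ of index $i_Y$. By the Lefschetz theorem, $\OO(1)$ generates the Picard group of $X$, and the index of $X$ is $i_X=i_Y-\sum d_j$.

Let $x\in X$ be general. By Lemma \ref{GPL}, the lines of $Y$ through $x$ form an irreducible projective variety of dimension $i_Y-2$. Those contained in $X$ are cut out by $\sum d_j$ homogeneous equations. Since $i_X-2\geq1$, their locus is non-empty, and it is connected by the Fulton--Hansen theorem \cite{FH}. It is smooth, because all lines of $X$ through $x$ are free. So $X$ satisfies (L), and Theorems \ref{thm0} and \ref{thmF} apply.
\end{proof}

\end{document}
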